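# Kepler's equation and a short proof of the large degree asymptotics of kissing polynomials

Claude

*Autonomous unpublished manuscript*

**Abstract.** Deaño determined the zero distribution, strong asymptotics and recurrence coefficients of the polynomials orthogonal on $[-1,1]$ with weight $e^{i\lambda nx}$, for $0\le\lambda<\lambda_0=1.3254\ldots$. We give an elementary proof of all these results in the full range of $\lambda$. The number $\lambda_0/2$ is the Laplace limit for Kepler's equation, and the solution of that equation straightens the limiting curve of zeros. After this change of variable, two Wronskians with Legendre functions are estimated by one application of Cauchy's formula.

## 1. Introduction

### 1.1 The theorem

Let $p_n$ be the monic polynomial of degree $n$ with
$$\int_{-1}^1p_n(x)\,x^je^{i\omega x}\,dx=0,\qquad 0\le j<n .$$
The weight is complex, so $p_n$ need not exist. Let $\lambda_0$ be the positive root of
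$$2\log\frac{2+\sqrt{\lambda^2+4}}{\lambda}=\sqrt{\lambda^2+4}.$$
Off an arc $\gamma$ from $-1$ to $1$, take $(z^2-1)^{1/2}\sim z$ at infinity and put
$$\varphi=z+(z^2-1)^{1/2},\qquad \phi=2\log\varphi+i\lambda(z^2-1)^{1/2}.$$
Write $V(z)=-i\lambda z$ and $U^\mu(z)=-\int\log|z-x|\,d\mu(x)$. The *equilibrium measure* of $\gamma$ minimizes $\int(U^\mu+\operatorname{Re}V)\,d\mu$ among probability measures on $\gamma$. The *S-property* says that the two normal derivatives of $U^\mu+\frac12\operatorname{Re}V$ agree at interior points of its support.

**Theorem** (Deaño [D]). *Let $0\le\lambda<\lambda_0$ and $\omega=\lambda n$. For large $n$, the polynomial $p_n$ exists and is unique, and the following hold.*

**A.** *There is an analytic arc $\gamma$ from $-1$ to $1$ on which $\operatorname{Re}\phi=0$. It has the S-property, and its equilibrium measure is*
$$d\mu=-\frac1{2\pi i}\,\frac{2+i\lambda z}{(z^2-1)_+^{1/2}}\,dz,$$
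*where $+$ denotes the boundary value from the left. The zeros of $p_n$ accumulate on $\gamma$, and their normalized counting measures converge weakly to $\mu$.*

**B.** *Uniformly on closed sets disjoint from $\gamma$,*
$$p_n(z)=\frac{\varphi^{n+1/2}}{2^{n+1/2}(z^2-1)^{1/4}}\exp\Big(-\frac{in\lambda}{2\varphi}\Big)\big(1+O(1/n)\big).\tag{1}$$
*Put $\theta=\arccos z$ and $t=\theta+\frac{i\lambda}2\sin\theta$, and use principal branches in the next two formulas. In a fixed neighbourhood of $\gamma$, with arbitrary fixed discs about $\pm1$ removed,*
$$p_n(z)=\frac{2^{1/2-n}e^{-in\lambda z/2}}{(1-z^2)^{1/4}}\Big[\cos\Big(nt+\frac\theta2-\frac\pi4\Big)+O\Big(\frac{e^{n|\operatorname{Im}t|}}n\Big)\Big].\tag{2}$$
*In a fixed disc about $1$, with $B=|J_0(nt)|+|tJ_0'(nt)|$,*
$$p_n(z)=\frac{e^{-in\lambda z/2}}{2^n}\Big(\frac{\pi nt}{\sin\theta}\Big)^{1/2}\Big[\cos\frac\theta2\,J_0(nt)+\sin\frac\theta2\,J_0'(nt)+O\Big(\frac Bn\Big)\Big].\tag{3}$$

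**C.** *The coefficients in $zp_n=p_{n+1}+b_np_n+a_n^2p_{n-1}$, where all three polynomials have the same $\omega$, exist for large $n$ and satisfy*
$$a_n^2=\frac14+\frac{4-\lambda^2}{4(4+\lambda^2)^2n^2}+O(n^{-4}),\qquad b_n=-\frac{2i\lambda}{(4+\lambda^2)^2n^2}+O(n^{-3}).$$

These are the three main theorems of [D]. The error for $a_n^2$ there is $O(n^{-3})$; the sharper error is due to [BCD].

To compare (3) with [D], put $\beta=(\frac{z-1}{z+1})^{1/4}$ and choose the sign of $\theta$ so that $\varphi=e^{i\theta}$. Then $\phi=2it$ and $\beta^2=i\tan\frac\theta2$, and the main term of (3) is
$$2^{-n}(\pi n)^{1/2}(\phi^2/16)^{1/4}e^{-in\lambda z/2}\big[\beta^{-1}J_0(-in\phi/2)-i\beta J_0'(-in\phi/2)\big].$$

Apart from a misprinted exponent in $\varphi$, we have corrected two points in the arXiv statement of [D].

* It has $(2\pi n)^{1/2}$ in place of $(\pi n)^{1/2}$. The Legendre value $p_n(1)=2^n/\binom{2n}n$ confirms the latter.
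* It writes the errors inside the brackets of the local formulas as $O(1/n)$. Even for $\lambda=0$, they must be scaled by the size of the terms they accompany.

In both cases the version above is what the argument in [D] gives.

### 1.2 Previous proofs

Deaño finds $\gamma$ from the global trajectories of a quadratic differential, using Teichmüller's lemma. He obtains the zero distribution from the Gonchar–Rakhmanov theorem [GR]. Part B comes from Deift–Zhou steepest descent for a matrix Riemann–Hilbert problem, with a lens and two Bessel parametrices as in [KMVV]. Part C needs two further orders of the matrix expansion.

Aptekarev [A] had treated general varying complex weights, given a suitable curve. Later work covers $\lambda>\lambda_0$ [CS], Jacobi factors and $\lambda=\lambda_0$ [B], and complex $\lambda$ [BCD]. These papers also use Riemann–Hilbert analysis, and I know of no earlier proof of the theorem without it.

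### 1.3 What is new

The contribution is the proof, which has three main steps.

1. Rouché's theorem for Kepler's equation gives the curve, its measure, and a conformal map straightening it (§2).
2. Legendre functions composed with this map serve as one model along the whole curve, endpoints included. An a priori estimate from Cauchy's formula then gives existence and asymptotics together (§3).
3. Part C follows from the *leading* asymptotics of the norm and two exact identities (§6). No correction term is computed.

We use no quadratic differentials, Gonchar–Rakhmanov theorem, lenses, endpoint parametrices or singular integral operators. Besides basic complex analysis, we need only positivity of logarithmic energy and the classical Legendre and Bessel formulas stated below.

Several ingredients have precedents. The Rouché argument for Kepler's equation is classical. Scalar estimates for a polynomial together with its function of the second kind go back to Nuttall [N]; see [AV] for varying weights. Conway and Deift [CD] compare with the exact Legendre problem by operator methods. Changing variables to reach a model equilibrium measure is familiar in random matrix theory [Sh]. Our Wronskians play the role of one row of the error matrix in [KMVV]. The identities in §6 belong to the Toda and Painlevé V structure studied in [BCE].

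## 2. Kepler's equation and the curve

Write the weight as $e^{2n\kappa x}$, with $\kappa=i\lambda/2$. In §§2–3 we allow complex $\kappa$, as §6 will require.

Define $r>0$ by $\lambda_0=2/\sinh r$. The equation for $\lambda_0$ becomes $r=\coth r$. Hence
$$\lambda_0/2=r/\cosh r=0.6627\ldots,$$
which is the Laplace limit. Fix $\rho<\lambda_0/2$ and choose $\eta_0\in(0,1)$ with $\rho\cosh(r+\eta_0)<r$. Assume $|\kappa|\le\rho$.

**Lemma 1.** *Kepler's equation $\theta+\kappa\sin\theta=t$ has a solution $\theta(t)$ in the strip $|\operatorname{Im}t|<\eta_0$, holomorphic in $(t,\kappa)$. The rule*
$$\zeta=\cos t\ \longmapsto\ z=\cos\theta(t)$$
*maps the ellipse $\{\cos t:|\operatorname{Im}t|<\eta_0\}$ conformally onto a domain $\Omega$ and fixes $\pm1$.*

*Proof.* On the circle $|\theta-t|=r$ we have $|\kappa\sin\theta|\le\rho\cosh(r+\eta_0)<r$. By Rouché's theorem there is exactly one root inside. It is simple, so it depends holomorphically on $(t,\kappa)$.

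For $j\in\mathbb Z$,
$$t'=\pm t+2\pi j\iff\theta(t')=\pm\theta(t)+2\pi j .$$
The forward implication follows from uniqueness, and the converse from the equation. Thus $\cos\theta(t)$ is even and $2\pi$-periodic, hence a holomorphic function of $\cos t$, and this function is injective. Finally, $\theta(0)=0$ and $\theta(\pi)=\pi$. ∎

Write $\zeta(z)$ for the inverse map. Define the analytic arc
$$\gamma=\{\cos\theta(t):0\le t\le\pi\},$$
oriented from $-1$ to $1$, and let $\mu$ be the image on $\gamma$ of the measure $dt/\pi$. On $\mathbb C\setminus\gamma$ put
$$W=\varphi\,e^{\kappa(z^2-1)^{1/2}}=e^{\phi/2},\qquad \Phi=\tfrac12We^{-\kappa z}=\tfrac12\varphi\,e^{-\kappa/\varphi}.$$
The function $\Phi$ has no zeros, and $\Phi\sim z$ at infinity.

Each $z\in\Omega\setminus\gamma$ comes from a $t$ with $\operatorname{Im}t<0$, unique modulo $2\pi$. For this $t$,
$$\varphi=e^{i\theta},\qquad (z^2-1)^{1/2}=i\sin\theta,\qquad W=e^{it}.\tag{4}$$
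Indeed, $e^{i\theta}$ solves $w+w^{-1}=2z$, so it equals $\varphi$ or $1/\varphi$ throughout the connected set $\Omega\setminus\gamma$. As $\operatorname{Re}t$ increases by $2\pi$, the point $z$ circles $\gamma$ counterclockwise and $e^{i\theta}$ has winding number $+1$. This selects $\varphi$, and the other two identities follow.

In particular $\operatorname{Re}\phi=2|\operatorname{Im}t|$ in $\Omega$, and this vanishes on $\gamma$.

## 3. The main estimate

Fix $0<\eta<\eta_0/2$. Let $\Gamma_1$ and $\Gamma_2$ be the images in the $z$-plane of the lines $\operatorname{Im}t=-\eta$ and $\operatorname{Im}t=-2\eta$. They are Jordan curves around $\gamma$, with $\Gamma_1$ inside $\Gamma_2$.

These curves, and the functions $\beta$ and $D$ below, depend continuously on $\kappa$. By compactness, all constants in this section are uniform for $|\kappa|\le\rho$.

### 3.1 Legendre functions

Let $P_m$ be the Legendre polynomial and $Q_m(\zeta)=\frac12\int_{-1}^1\frac{P_m(x)}{\zeta-x}\,dx$. Put $\alpha_j=4^{-j}\binom{2j}j$, with $\alpha_j=0$ for $j<0$. We use the following classical identities [Sz, Ch. IV], in which $\zeta=\frac12(W+W^{-1})$ and $|W|>1$:
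$$P_nQ_{n-1}-P_{n-1}Q_n=\frac1n,\tag{5}$$
$$P_m=W^m\sum_{j\ge0}\alpha_j\alpha_{m-j}W^{-2j},\qquad Q_m=W^{-m-1}\sum_{j\ge0}\frac{\alpha_jW^{-2j}}{(m+j+\frac12)\alpha_{m+j}}.$$

Let $m\in\{n-1,n\}$. Stirling's formula gives $\alpha_j=(\pi j)^{-1/2}(1+O(1/j))$. Treating $j\le n/3$ and $j>n/3$ separately, we see that
$$\sqrt{\pi n}\,\alpha_{m-j}\qquad\text{and}\qquad\frac{\sqrt{n/\pi}}{(m+j+\frac12)\alpha_{m+j}}$$
are both $1+O((j+1)^2/n)$. Since $\sum\alpha_jW^{-2j}=(1-W^{-2})^{-1/2}$, summation gives, for $|W|\ge e^\eta$,
$$\begin{aligned}\sqrt{\pi n}\,P_m&=W^m\big[(1-W^{-2})^{-1/2}+O(1/n)\big],\\ \sqrt{n/\pi}\,Q_m&=W^{-m-1}\big[(1-W^{-2})^{-1/2}+O(1/n)\big].\end{aligned}\tag{6}$$

We now transplant these functions to $\Omega$. Put
$$\ell=\int_\gamma\frac{dx}{z-x},\qquad \ell_0=\int_{-1}^1\frac{dx}{\zeta(z)-x},\qquad \beta=e^{-\ell/4}=\Big(\frac{z-1}{z+1}\Big)^{1/4}.$$
By Lemma 1, the function
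$$e^{\ell-\ell_0}=\frac{z+1}{\zeta+1}\cdot\frac{\zeta-1}{z-1}$$
is holomorphic and zero-free in the simply connected domain $\Omega$. As $\Omega\setminus\gamma$ is connected, *$\ell-\ell_0$ extends holomorphically to $\Omega$.* Set $D=e^{(\ell-\ell_0)/4}$ and
$$u_\pm=\sqrt{\pi n}\,D^{\pm1}(P_n\pm P_{n-1})(\zeta),\qquad v_\pm=\sqrt{n/\pi}\,D^{\pm1}(Q_n\pm Q_{n-1})(\zeta).$$
Here the signs are labels, not boundary values. We need three properties of these functions.

First, $Q_m(\zeta)-\frac12P_m(\zeta)\ell_0$ is a polynomial in $\zeta$. Hence
$$u_\pm\quad\text{and}\quad v_\pm-\frac{\ell_0}{2\pi}u_\pm\quad\text{are holomorphic in }\Omega.\tag{7}$$
Second, (5) gives
$$u_-v_+-u_+v_-=2.\tag{8}$$
Third, $(1\pm W^{-1})(1-W^{-2})^{-1/2}=e^{\pm\ell_0/4}$. So (4) and (6) give, on $\Gamma_1\cup\Gamma_2$,
$$u_\pm=W^n\big[\beta^{\mp1}+O(1/n)\big],\qquad v_\pm=\pm W^{-n}\big[\beta^{\mp1}+O(1/n)\big].\tag{9}$$

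### 3.2 Two Wronskians

**Proposition 2.** *For all large $n$ and all $|\kappa|\le\rho$, the following hold for the weight $e^{2n\kappa x}$.*

(a) *No nonzero polynomial of degree $<n$ is orthogonal to all polynomials of degree $<n$. Hence $p_n$ exists, is unique, and is holomorphic in $\kappa$.*

(b) *On and outside $\Gamma_1$, $\ p_n=\Phi^n\big[\frac12(\beta+\beta^{-1})+O(1/n)\big]$.*

(c) *On and inside $\Gamma_1$, $\ 2^{n+1}e^{n\kappa z}p_n=(1+O(1/n))\,u_++(1+O(1/n))\,u_-$.*

(d) *$h_n:=\int_{-1}^1p_n^2\,e^{2n\kappa x}dx=\pi4^{-n}(1+O(1/n))$.*

*Proof.* Let $p=cz^n+\cdots$ be any polynomial of degree at most $n$ that is orthogonal to all polynomials of degree $<n$. We allow $c=0$. The orthogonality integrals may be taken along $\gamma$, so
$$q(z)=\frac1{2\pi}\int_\gamma\frac{p(x)e^{2n\kappa x}}{z-x}\,dx=O(z^{-n-1}),\qquad z\to\infty.$$

*Two functions holomorphic in $\Omega$.* Put $f=2^ne^{n\kappa z}p$ and $g=2^ne^{-n\kappa z}q$. Subtracting $p(z)e^{2n\kappa z}$ from the numerator in $q$ shows that $g-\frac{\ell}{2\pi}f$ is entire. Define
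$$X_+=gu_--fv_-,\qquad X_-=fv_+-gu_+ .$$
By (7), $X_\pm$ differs from $\pm\frac{\ell-\ell_0}{2\pi}fu_\mp$ by a function holomorphic in $\Omega$. So $X_\pm$ is holomorphic in $\Omega$. By (8),
$$2f=X_+u_++X_-u_-.\tag{10}$$

*Two functions holomorphic off $\gamma$.* Put
$$F=fW^{-n}=p\,\Phi^{-n},\qquad G=gW^n=4^nq\,\Phi^n,\qquad Y_\pm=\beta^{\pm1}(F\pm G).$$
These are holomorphic off $\gamma$, including at infinity, where $F=c$, $G=0$ and $Y_\pm=c$.

*Comparison.* Let $M$ be the maximum of $|Y_+|$ and $|Y_-|$ on $\Gamma_1$. By the maximum principle, $M$ also bounds them on $\Gamma_2$. Thus $F,G=O(M)$ on both curves, and (9) gives
$$X_\pm-Y_\pm=O(M/n)\quad\text{on }\Gamma_1\cup\Gamma_2.\tag{11}$$
Apply Cauchy's formula to $X_\pm$ inside $\Gamma_2$ and to $Y_\pm$ outside it. For $z$ on or inside $\Gamma_1$, we get
$$X_\pm(z)-c=\frac1{2\pi i}\oint_{\Gamma_2}\frac{X_\pm(x)-Y_\pm(x)}{x-z}\,dx=O(M/n).\tag{12}$$
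By (11) and (12), $Y_\pm=c+O(M/n)$ on $\Gamma_1$. Therefore $M\le|c|+O(M/n)$, and for large $n$,
$$M\le2|c|.$$

*Conclusions.* If $c=0$, then $M=0$ and so $p=0$. Thus the $n\times n$ moment matrix is invertible, and (a) follows by Cramer's rule.

Now take $p=p_n$, so that $c=1$. Then (10) and (12) give (c). By the maximum principle, $Y_\pm=1+O(1/n)$ on and outside $\Gamma_1$, so there
$$F=\tfrac12(\beta^{-1}+\beta)+O(1/n),\qquad G=\tfrac12(\beta^{-1}-\beta)+O(1/n).$$
The first formula is (b). At infinity, $zG\to4^nh_n/(2\pi)$ and $\frac z2(\beta^{-1}-\beta)\to\frac12$. Integrating the second formula over $\Gamma_1$ therefore gives (d). ∎

## 4. Proof of (1) and Part A

In this section and the next, $\kappa=i\lambda/2$ with $\lambda$ real and $|\lambda|<\lambda_0$. We choose $\rho>|\lambda|/2$.

**Outer asymptotics.** Since $\beta^2=(\varphi-1)/(\varphi+1)$,
$$\Big(\frac{\beta+\beta^{-1}}2\Big)^2=\frac{\varphi}{2(z^2-1)^{1/2}}\ne0 .$$
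As $\eta$ may be arbitrarily small, Proposition 2(b) gives (1). In particular, any neighbourhood of $\gamma$ contains all zeros of $p_n$ for large $n$.

**The density.** We have $dt=(1+\kappa z)\,d\theta$ and $dz=-\sin\theta\,d\theta$, and $t$ decreases along $\gamma$. Hence
$$d\mu=\frac{1+\kappa z}{\pi\sin\theta}\,dz .$$
The left side of $\gamma$ corresponds to $0<\operatorname{Re}t<\pi$, $\operatorname{Im}t<0$. By (4), $(z^2-1)_+^{1/2}=i\sin\theta$, which gives the stated formula for $\mu$.

**The potential.** The potential of the arcsine law is given by
$$\frac1\pi\int_0^\pi\log|\cos t-\cos\tau|\,d\tau=|\operatorname{Im}t|-\log2 .$$
The right side is $\log|W/2|$, extended continuously to $\gamma$. So in $\Omega$,
$$U^\mu(z)+\log|\Phi(z)|=\int\log\Big|\frac{\zeta(z)-\zeta(x)}{z-x}\Big|\,d\mu(x)-\operatorname{Re}(\kappa z).$$
The right side is harmonic in $\Omega$ because $\zeta$ is conformal. The left side is harmonic off $\gamma$ and tends to $0$ at infinity. It therefore vanishes identically. Thus $U^\mu=-\log|\Phi|$, and
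$$U^\mu+\tfrac12\operatorname{Re}V=\log2-|\operatorname{Im}t|\quad\text{in }\Omega.\tag{13}$$

**Equilibrium and the S-property.** The function (13) is constant on $\gamma$. So for any probability measure $\nu$ of finite energy on $\gamma$, the weighted energy of $\nu$ minus that of $\mu$ equals the logarithmic energy of $\nu-\mu$. This is positive unless $\nu=\mu$ [ST, Lemma I.1.8]. Hence $\mu$ is the equilibrium measure.

At an interior point of $\gamma$, $t$ is a local conformal coordinate, and both normal derivatives of (13) equal $-|dt/dz|$. This is the S-property.

**The zeros.** Any weak limit $\nu$ of the normalized zero counting measures is supported on $\gamma$. Off $\gamma$, and hence almost everywhere in the plane, (1) gives
$$U^\nu=-\lim\tfrac1n\log|p_n|=-\log|\Phi|=U^\mu .$$
Taking distributional Laplacians gives $\nu=\mu$. ∎

## 5. Proof of (2) and (3)

Proposition 2(c) already describes $p_n$ in a full neighbourhood of $\gamma$. It remains to rewrite the Legendre polynomials in terms of Bessel functions.

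We use the standard asymptotics [DLMF, §10.17], valid for $|x|\ge1$ and $|\arg x|\le3\pi/4$:
$$\begin{aligned}J_0(x)&=\sqrt{2/(\pi x)}\,\big[\cos(x-\tfrac\pi4)+O(e^{|\operatorname{Im}x|}/|x|)\big],\\ J_0'(x)&=-\sqrt{2/(\pi x)}\,\big[\sin(x-\tfrac\pi4)+O(e^{|\operatorname{Im}x|}/|x|)\big].\end{aligned}\tag{14}$$
The function $E=|J_0|+|J_0'|$ is even and has no zeros. So (14) implies that $e^{|\operatorname{Im}x|}/(1+|x|)=O(E(x))$ on $\mathbb C$.

The next lemma is a form of Hilb's classical formula. We include a proof because we need complex $t$.

**Lemma 3.** *For $|t|\le2$, with the upper sign for $m=n$ and the lower sign for $m=n-1$,*
$$P_m(\cos t)=\Big(\frac t{\sin t}\Big)^{1/2}\Big[\cos\frac t2\,J_0(nt)\pm\sin\frac t2\,J_0'(nt)\Big]+O\Big(\frac{|t|E(nt)}n\Big).$$

*Proof.* We may assume $t\ne0$. Put $x=nt$ and
$$I[A]=\frac1\pi\int_{-1}^1\frac{e^{ix\xi}A(\xi)}{\sqrt{1-\xi^2}}\,d\xi .$$
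Poisson's integral says that $I[1]=J_0(x)$, and hence $I[i\xi]=J_0'(x)$.

Write a smooth function $A$ as its linear interpolant at $\pm1$ plus $(1-\xi^2)A_1$. Put $TA=(1-\xi^2)A_1'-\xi A_1$. Integration by parts gives
$$I[A]=\frac{A(1)+A(-1)}2J_0(x)+\frac{A(1)-A(-1)}{2i}J_0'(x)+\frac ixI[TA].\tag{15}$$

The Mehler–Dirichlet formula [Sz, §4.8] states that
$$P_m(\cos t)=\frac1\pi\int_{-t}^t\frac{e^{i(m+1/2)\tau}\,d\tau}{\sqrt{2\cos\tau-2\cos t}},\qquad 0<t<\pi.$$
With $\tau=t\xi$ and $S(y)=\sin y/y$, it becomes $P_m(\cos t)=I[A]$, where
$$A(\xi)=e^{\pm it\xi/2}\,S\Big(\frac{t+t\xi}2\Big)^{-1/2}S\Big(\frac{t-t\xi}2\Big)^{-1/2}.$$
This identity extends analytically to $|t|<\pi$. Since $A(1)$ and $A(-1)$ are $e^{\pm it/2}S(t)^{-1/2}$ and $e^{\mp it/2}S(t)^{-1/2}$, the first two terms of (15) are the claimed main term.

For each $j$ we have $A^{(j)}=O(|t|^j)$. As $-A_1$ is a second divided difference of $A$, it and each of its derivatives are $O(|t|^2)$. Hence $TA$ and $T^2A$ are $O(|t|^2)$. It follows that $I[TA]=O(|t|^2E(x))$: directly if $|x|\le1$, and by applying (15) to $TA$ if $|x|>1$. Dividing by $|x|=n|t|$ finishes the proof. ∎

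**Branches.** If $\operatorname{Re}\theta\in\pi\mathbb Z$, then $\kappa\sin\theta$ is real, so $t$ can be real only if $t=\theta\in\pi\mathbb Z$. By continuity from $\lambda=0$, we get $0<\operatorname{Re}\theta(t)<\pi$ for $0<t<\pi$. Thus $\theta(t)$ is the principal value of $\arccos z$ on $\gamma$, and $\operatorname{Re}\sin\theta>0$ at interior points of $\gamma$.

**Proof of (3).** Let $|\operatorname{Re}t|\le\pi/2$ and $|\operatorname{Im}t|\le\eta$. The corresponding points $z$ cover a disc about $1$. We claim that
$$D\Big(\frac t{\sin t}\Big)^{1/2}\cos\frac t2=\Big(\frac t{\sin\theta}\Big)^{1/2}\cos\frac\theta2,\qquad D^{-1}\Big(\frac t{\sin t}\Big)^{1/2}\sin\frac t2=\Big(\frac t{\sin\theta}\Big)^{1/2}\sin\frac\theta2 .$$
The fourth powers agree, because $D^4=\tan^2\frac t2\big/\tan^2\frac\theta2$. For $t>0$ the identities then follow by continuity from $\lambda=0$, and for other $t$ by analytic continuation. Lemma 3 now gives
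$$\begin{aligned}u_+&=2\Big(\frac{\pi nt}{\sin\theta}\Big)^{1/2}\Big[\cos\frac\theta2\,J_0(nt)+O(B/n)\Big],\\ u_-&=2\Big(\frac{\pi nt}{\sin\theta}\Big)^{1/2}\Big[\sin\frac\theta2\,J_0'(nt)+O(B/n)\Big].\end{aligned}$$
Proposition 2(c) yields (3) on the whole rectangle.

**Proof of (2).** Let $z$ lie in a small neighbourhood of $\gamma$, with $\theta=\arccos z$. Then $t$ is close to $[0,\pi]$. Also $|\arg t|\le3\pi/4$, because near $z=1$ we have $t\sim(1+\kappa)\theta$, with $\operatorname{Re}\theta\ge0$ and $|\arg(1+\kappa)|<\pi/4$.

If $\operatorname{Re}t\le\pi/2$ and $t$ stays away from $0$, insert (14) into the formula just proved. The addition formula for the cosine gives (2).

The substitution $(z,\lambda)\mapsto(-z,-\lambda)$ sends $(\theta,t)$ to $(\pi-\theta,\pi-t)$. It multiplies both $p_n$ and the main term of (2) by $(-1)^n$. This covers $\operatorname{Re}t\ge\pi/2$. ∎

## 6. Proof of Part C

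Write the weight as $e^{sx}$, and let a dot denote $\partial/\partial s$. Fix $\lambda/2<\rho<\lambda_0/2$. For $|s|\le2(n-2)\rho$, Proposition 2 applies to each degree $m=n-2,\dots,n+1$, with $\kappa=s/(2m)$. So these $p_m$ exist and are holomorphic in $s$, and $h_m\ne0$.

**Two exact identities.** For $m=n-1$ and $m=n$,
$$zp_m=p_{m+1}+b_mp_m+a_m^2p_{m-1},\qquad a_m^2=\frac{h_m}{h_{m-1}},\qquad \dot h_m=b_mh_m,\qquad \dot p_m=-a_m^2p_{m-1}.$$
To see this, choose $b_m$ and $a_m^2$ so that the two sides of the recurrence differ by a polynomial of degree $<m-1$. That polynomial vanishes by Proposition 2(a). Pairing the recurrence with $p_{m-1}$ and $p_m$ gives the next two formulas. Differentiating the orthogonality relations shows that $\dot p_m+a_m^2p_{m-1}$ is orthogonal to all polynomials of degree $<m$, so it also vanishes.

Differentiating once more gives
$$\ddot p_n=a_n^2\big[(b_{n-1}-b_n)p_{n-1}+a_{n-1}^2p_{n-2}\big]=-(z-b_n)\dot p_n-a_n^2p_n .$$
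Hence $y=p_n(z)e^{sz/2}h_n^{-1/2}$ satisfies
$$\ddot y=\Big[\tfrac14(z-b_n)^2-\tfrac12\dot b_n-a_n^2\Big]y.\tag{16}$$

Next, integrate $\frac d{dx}\big[(x\pm1)p_n^2e^{sx}\big]$ over $[-1,1]$ and use orthogonality. This gives
$$R_\pm:=2y^2\big|_{z=\pm1}=N_\pm+sb_n,\qquad\text{where } N_\pm=2n+1\pm s.\tag{17}$$

**Estimates.** All estimates below hold uniformly for $|s|\le2n\rho'$, for every fixed $\rho'<\rho$. By Cauchy's inequality on discs of radius proportional to $n$, they may be differentiated in $s$, and each derivative gains a factor $1/n$.

Proposition 2(d) says that $\log(4^nh_n/\pi)=O(1/n)$. Since $b_n=\dot h_n/h_n$,
$$b_n=O(n^{-2}),\qquad\dot b_n=O(n^{-3}),\qquad\ddot b_n=O(n^{-4}).$$
As $\rho<1$, we have $|N_\pm|\asymp n$. By (17),
$$R_\pm=N_\pm+O(n^{-1}),\qquad\dot R_\pm=\pm1+O(n^{-2}),\qquad\ddot R_\pm=O(n^{-3}).$$
So at $z=\pm1$,
$$\frac{\ddot y}y=\frac{\ddot R_\pm}{2R_\pm}-\frac{\dot R_\pm^2}{4R_\pm^2}=-\frac1{4N_\pm^2}+O(n^{-4}).$$
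Comparison with (16) gives two equations, one for each sign:
$$a_n^2-\frac14+\frac{\dot b_n}2\pm\frac{b_n}2=\frac1{4N_\pm^2}+O(n^{-4}).$$

Subtracting them, and then differentiating, we find
$$b_n=\tfrac14\big(N_+^{-2}-N_-^{-2}\big)+O(n^{-4}),\qquad \dot b_n=-\tfrac12\big(N_+^{-3}+N_-^{-3}\big)+O(n^{-5}).$$
Averaging them, we find
$$a_n^2-\frac14=\frac18\sum_\pm\big(N_\pm^{-2}+2N_\pm^{-3}\big)+O(n^{-4})=\frac18\sum_\pm\frac1{(2n\pm s)^2}+O(n^{-4}).$$
Setting $s=i\lambda n$ gives
$$a_n^2=\frac14+\frac{4-\lambda^2}{4(4+\lambda^2)^2n^2}+O(n^{-4}),\qquad b_n=-\frac{2i\lambda}{(4+\lambda^2)^2n^2}+O(n^{-3}).$$
This completes the proof of the theorem. ∎
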